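\documentclass{amsart}
\title[Closed zero mean curvature surfaces]{Closed zero mean curvature surfaces of mixed type in flat Lorentzian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

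\begin{document}
\begin{abstract}
We determine which complete flat Lorentzian 3-manifolds contain a closed embedded real analytic zero mean curvature surface of mixed type. They are the compact ones other than the Nil-manifolds and the torus bundles with hyperbolic monodromy of odd trace. The proof yields embedded zero mean curvature surfaces in $\R^3_1$ that have crystallographic symmetry but are not triply periodic.
\end{abstract}
\maketitle

\section{Introduction}

A zero mean curvature surface in the Lorentz-Minkowski 3-space $\R^3_1$ can pass real analytically from spacelike to timelike. Such surfaces \emph{of mixed type} go back to Kobayashi \cite{K}, and their local theory is well understood \cite{G}, \cite{Kl}, \cite{CR}. Their global theory rests largely on examples. Fujimori, Rossman, Umehara, Yamada and Yang \cite{FRUYY} found a one-parameter family of embedded triply periodic examples, and Fujimori \cite{F} found a second triply periodic family. These give closed surfaces in certain flat Lorentzian tori.

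In Euclidean geometry every compact flat manifold is covered by a torus, by Bieberbach's theorem. That theorem fails in $\R^3_1$, so a Lorentzian crystal need not be triply periodic. The goal of this article is to find all the flat Lorentzian 3-manifolds in which a closed zero mean curvature surface of mixed type can be embedded.

A complete flat Lorentzian 3-manifold is a quotient $N=\R^3_1/\Gamma$ by a group of isometries acting freely and properly discontinuously. The linear parts of the elements of $\Gamma$ form the holonomy group $H$. If $N$ is compact, it is of exactly one of the following types (see \cite{AM}, \cite{FG}).
\begin{itemize}
\item[(E)] $H$ is finite, so $N$ is finitely covered by a flat torus.
\item[(N)] $N$ is a Nil-manifold: $\Gamma$ is virtually nilpotent but not virtually abelian.
\item[(S)] $H$ is infinite, and the translations in $\Gamma$ form a lattice in a timelike plane.
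\end{itemize}
Each torus bundle over the circle with hyperbolic monodromy $A\in SL(2,\Z)$ carries metrics of type (S), because $A$ preserves an indefinite quadratic form.

Throughout, surfaces are connected and real analytic, and \emph{closed} means compact without boundary. A surface has \emph{zero mean curvature} if its mean curvature vanishes away from the lightlike points. It is \emph{of mixed type} if it has both spacelike and timelike points. The main result is the following.

\begin{introtheorem}\label{th:A}
A complete flat Lorentzian $3$-manifold contains a closed embedded zero mean curvature surface of mixed type if and only if it is compact and is neither a Nil-manifold nor a torus bundle with hyperbolic monodromy of odd trace. In that case it contains such surfaces with arbitrarily negative Euler characteristic.
\end{introtheorem}

In particular, the answer depends only on the topology of $N$ and not on its flat metric. For example, the bundle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ contains no such surface. Neither does its double cover, of trace $7$, but its triple cover, of trace $18$, does. Existence in type (S) comes from periodic surfaces of a kind that cannot occur in Euclidean space.

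\begin{introtheorem}\label{th:B}
For each integer $m\ge2$ there is a one-parameter family of properly embedded zero mean curvature surfaces of mixed type in $\R^3_1$ which are not triply periodic, each invariant under a group $\Gamma$ of type {\rm(S)}. The manifold $\R^3_1/\Gamma$ is a torus bundle with monodromy of trace $2m$, and the quotient surface is the connected sum of three projective planes.
\end{introtheorem}

The closest earlier classification is that of Fern\'andez and L\'opez \cite{FL}, who determined the complete flat Lorentzian 3-manifolds carrying entire spacelike maximal surfaces of finite type with isolated singularities. There the groups are virtually generated by at most two spacelike translations.

Several ideas used below come from earlier work. The timelike strip between two folds, and the use of convexity to show that it is embedded, are taken from \cite{FRUYY}. The genus three surfaces of Section~\ref{sec:finite} are the Lorentzian counterpart of Meeks' family, and passing from an open set of lattices to all lattices is also an idea of Meeks \cite{M}. The surfaces of Theorem~\ref{th:B} are built by Schwarz reflection. Their layered shape was suggested by the description of twist grain boundaries by Scherk surfaces \cite{KL}.

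Section~\ref{sec:obst} proves the necessity in Theorem~\ref{th:A}. Sections~\ref{sec:sol} and~\ref{sec:finite} construct the surfaces in types (S) and (E). Two embeddedness statements used there are proved in Section~\ref{sec:emb}.

\section{Obstructions to closed surfaces of mixed type}\label{sec:obst}

The metric of $\R^3_1$ is $-dt^2+dx^2+dy^2$. We call the $t$-axis \emph{vertical} and the $xy$-plane \emph{horizontal}, and we denote the vertical projection onto that plane by $\pi_0$. We set
\[
 n(\theta):=(1,\cos\theta,\sin\theta).
\]
A null curve is \emph{non-degenerate} if it can be parametrized so that $\gamma'(\theta)=\xi(\theta)n(\theta)$ with $\xi\neq0$. Near a lightlike point a surface is a graph $t=u(x,y)$, and the point is \emph{non-degenerate} if $d(|\nabla u|^2)\ne0$ there.

\begin{fact}[\cite{G}, \cite{Kl}; see also \cite{CR}, \cite{UY}]\label{fc:fold}\
\begin{enumerate}
\item If $\gamma$ is a real analytic non-degenerate null curve, then
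\[
 F(s,\rho):=\tfrac12\bigl(\gamma(s+\sqrt\rho)+\gamma(s-\sqrt\rho)\bigr)
 =\gamma(s)+\tfrac12\rho\,\gamma''(s)+\cdots
\]
is a real analytic zero mean curvature immersion near $\rho=0$, spacelike for $\rho<0$ and timelike for $\rho>0$. Every zero mean curvature surface has this form near a non-degenerate lightlike point.
\item Through each degenerate lightlike point of a zero mean curvature surface passes a lightlike line segment consisting of lightlike points of the surface.
\end{enumerate}
\end{fact}

We call the curve $\gamma$ in (1) a \emph{fold}, and we set
\begin{equation}\label{eq:f}
 f(u,v):=\tfrac12\bigl(\gamma(u)+\gamma(v)\bigr).
\end{equation}

\begin{lemma}\label{lm:saddle}
Let $\gamma'=\xi n$. Then $f$ is a timelike immersion where $0<u-v<2\pi$. At these points and along $\gamma$, the surface has negative Euclidean Gaussian curvature.
\end{lemma}

\begin{proof}
The null vectors $n(u)$ and $n(v)$ are independent. We have $f_{uv}=0$ and
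\[
 \det\bigl(n(u),n(v),n'(u)\bigr)=-\det\bigl(n(u),n(v),n'(v)\bigr)=\cos(u-v)-1 .
\]
Since $\xi$ has constant sign, the second fundamental form is indefinite. Along $\gamma$, the vector $F_{ss}$ is tangent and $\det(F_s,F_\rho,F_{s\rho})=\xi^3/4\neq0$, which gives the same conclusion.
\end{proof}

Now let $S\subset N=\R^3_1/\Gamma$ be a closed embedded zero mean curvature surface of mixed type, and let $\Sigma$ be a component of its preimage in $\R^3_1$. Since $\Sigma$ is properly embedded, it divides space into two sides. An analytic map of a connected manifold into $\R^3_1$ which takes a nonempty open set into $\Sigma$ takes the whole manifold into $\Sigma$. We use this repeatedly.

\begin{lemma}\label{lm:nondeg}
All lightlike points of $\Sigma$ are non-degenerate.
\end{lemma}

\begin{proof}
Otherwise, by Fact~\ref{fc:fold}(2) and analyticity, $\Sigma$ contains an entire lightlike line $l$ of lightlike points. The lightlike points of the preimage of $S$ form a closed analytic set of dimension one, which has locally finite length. So only finitely many $\Gamma$-images of $l$ meet a given compact set. As $S$ is compact, some $g\in\Gamma\setminus\{1\}$ preserves $l$.

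Having no fixed point, $g$ translates $l$, so its linear part $A$ fixes the direction vector of $l$. Hence $A^2$ is unipotent. If $A^2\neq I$, that vector lies in the image of $A^2-I$, and $g^2$ has a fixed point. Therefore $g^2$ is a translation along $l$.

Take coordinates in which the metric is $-2\,du\,dv+dx^2$ and $l$ is the $u$-axis. Near $l$, the surface is a graph $v=w(u,x)=\sum_{k\ge2}a_k(u)x^k$ with periodic coefficients, and it satisfies
\[
 w_{uu}+2w_xw_{ux}-2w_uw_{xx}=0 .
\]
The coefficient of $x^2$ shows that $a_2'+2a_2^2$ is constant. A periodic solution of such an equation is constant. If $a_2,\dots,a_{k-1}$ are constant, the coefficient of $x^k$ gives $a_k''+4(k-1)a_2a_k'=0$, so the periodic function $a_k$ is constant too. Thus the null vector $\partial_u$ is tangent to $\Sigma$ near $l$, and hence everywhere. This is impossible at a spacelike point.
\end{proof}

\begin{lemma}\label{lm:period}
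Each component $\gamma$ of the lightlike set of $\Sigma$ satisfies $\gamma'(\theta)=\xi(\theta)n(\theta)$ for $\theta\in\R$, where $\xi$ is $2\pi$-periodic. The translation by the timelike vector
\begin{equation}\label{eq:b}
 b:=\frac12\int_0^{2\pi}\xi(\theta)n(\theta)\,d\theta
\end{equation}
preserves $\Sigma$ and exchanges its two sides. Moreover, no nonconstant linear function has a local maximum on $\Sigma$.
\end{lemma}

\begin{proof}
The curve $\gamma$ is properly embedded and covers a closed curve in $S$. It is not closed, because $t$ is monotone on it. So its stabilizer in $\Gamma$ is infinite cyclic. We first parametrize $\gamma$ so that a generator acts by $s\mapsto s+1$. The angle $\theta(s)$ of $\gamma'(s)$ is strictly monotone, and the map \eqref{eq:f} takes all of $\R^2$ into $\Sigma$.

Suppose that $|\theta(u)-\theta(v)|<2\pi$ for all $u,v$. Then $f$ is a timelike immersion of $\{u>v\}$. The two null curves in the timelike part through $f(u_0,v_0)$ are
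\[
 u\mapsto f(u,v_0)\quad(u>v_0),\qquad v\mapsto f(u_0,v)\quad(v<u_0).
\]
Each diverges at one end, and their other ends are $\gamma(v_0)$ and $\gamma(u_0)$. Thus the point $f(u_0,v_0)$ determines $\gamma$, $u_0$ and $v_0$. It follows that $\{0<v<1<u<j\}$ is mapped injectively into $S$ for every $j$. The Lorentzian area of its image is
\[
 \tfrac14\bigl|\langle\gamma(j)-\gamma(1),\,\gamma(1)-\gamma(0)\rangle\bigr| .
\]
This tends to infinity with $j$, since the second vector is timelike and the first is causal and unbounded. But $S$ has finite area, a contradiction.

We now use $\theta$ as the parameter. Its range is an open interval containing some $v_0$ and $v_0+2\pi$. For $u\neq v$ near $v_0$, the tangent planes of $\Sigma$ at $f(u+2\pi,v)$ and at $f(v+2\pi,u)$ are both spanned by $n(u)$ and $n(v)$. In the limit we see that $f(v_0+2\pi,v_0)$ is a lightlike point. By Lemmas~\ref{lm:saddle} and~\ref{lm:nondeg}, the Gauss map is injective near it. Hence $f(u+2\pi,v)=f(v+2\pi,u)$, that is, $\gamma(\theta+2\pi)-\gamma(\theta)$ is a constant vector $2b$. By analyticity this holds wherever it makes sense. A finite end of the parameter interval would then give an endpoint of $\gamma$, so the interval is $\R$.

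We now have
\begin{equation}\label{eq:glide}
 f(v+2\pi,u)=f(u,v)+b .
\end{equation}
So $\Sigma+b$ and $\Sigma$ share an open set, and they coincide. The map $(u,v)\mapsto(v+2\pi,u)$ preserves the strip $0<u-v<2\pi$ and reverses its orientation. Hence the translation exchanges the sides of $\Sigma$.

The image of this strip is open in $\Sigma$, and its closure adds only the folds $\gamma$ and $\gamma+b$. It is therefore a component of the timelike part. Every such component has a lightlike boundary point, so all of them arise in this way. By Lemma~\ref{lm:saddle}, a nonconstant linear function can have a local maximum only at a spacelike point. There it is harmonic, so $\Sigma$ would be a plane, which is not of mixed type.
\end{proof}

\begin{proposition}\label{pr:nec}
$N$ is compact and of type {\rm(E)} or {\rm(S)}. In type {\rm(S)}, let $\Pi$ be the plane spanned by the translations in $\Gamma$. Then $\tr(A|_\Pi)$ is even for every $A\in H$ with $\det(A|_\Pi)=1$.
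\end{proposition}

\begin{proof}
Let $\Gamma_0\subset\Gamma$ be the stabilizer of $\Sigma$, and $H_0$ its group of linear parts. Let $V$ be the group of all translations preserving $\Sigma$. It is closed, and it contains no line by Lemma~\ref{lm:saddle}, so it is discrete. Let $E\subset V$ be the set of the vectors $\pm b$ of all folds of $\Sigma$. It is a nonempty finite union of $H_0$-orbits.

Suppose that $E$ is finite. Then $H_0$ preserves the timelike line spanned by the sum of the future-directed vectors in $E$. So $\Gamma_0$ preserves a Euclidean metric. By Bieberbach's theorem it acts cocompactly on an invariant affine subspace \cite[\S5.4]{R}. If this subspace were proper, the distance to it would attain a positive maximum on $\Sigma$. A nonconstant linear function would then have a maximum at the same point, contrary to Lemma~\ref{lm:period}. Hence $\Gamma_0$ is cocompact and has finite index in $\Gamma$, and $N$ is of type (E).

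Suppose that $E$ is infinite. Then $H_0$ is infinite, and $V$ does not have rank one. Nor does $V$ have rank three, since the compact surface $\Sigma/V$ would have only finitely many folds. So $V$ is a lattice in a timelike plane, say $\Pi=\{y=0\}$. The group $H_0$ lies in $O(1,1)\times O(1)$ and contains a nontrivial boost. This boost preserves $V$, so its eigenvalues on $\Pi$ are irrational, and it preserves no subgroup of $V$ of rank one.

A generator of the stabilizer of a fold has a linear part which preserves $\pm b$, and which therefore has finite order. So $\Gamma_0\cap V\neq0$, and this group must have rank two. Next, $\Gamma_0$ acts isometrically on the $y$-axis $\R^3_1/\Pi$. It fixes no point $y_0$, since $|y-y_0|$ would then attain a maximum on $\Sigma$. So some element translates the $y$-axis. Hence $\Gamma_0$ is cocompact and has finite index in $\Gamma$, and $N$ is of type (S) with plane $\Pi$.

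We claim that $\Gamma_0=\Gamma$. Otherwise there is a disjoint copy $\Sigma'=g\Sigma$ with $g\in\Gamma$. Let $U$ be the side of $\Sigma$ which misses $\Sigma'$, and $U'$ the side of $\Sigma'$ which misses $\Sigma$. Their closures are disjoint, so they omit a nonempty open set. Take a slab $\{|y|<c\}$ meeting this set, and divide it by a lattice in $\Pi$ which preserves $U$ and $U'$. By Lemma~\ref{lm:period}, each of $U$ and $U'$ is exchanged with the opposite side by a translation in $\Pi$. So each occupies exactly half of the volume of the quotient, which leaves no room for the omitted set. This proves the claim.

Recording whether a translation exchanges the sides of $\Sigma$ gives a homomorphism $V\to\Z/2\Z$. It is nonzero by Lemma~\ref{lm:period}, and it is invariant under $H=H_0$. So $A|_V$ has the eigenvalue $1$ modulo $2$, and $\det(A|_\Pi-I)=2-\tr(A|_\Pi)$ is even.
\end{proof}

The \emph{half-turn} about a non-lightlike line is the isometry which fixes the line and acts as $-1$ on its normal planes.

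\begin{lemma}\label{lm:groups}
Let $\Gamma$ be of type {\rm(S)}, with translation lattice $L$ in $\Pi=\{y=0\}$. After a shift of $y$, one of the following holds for some $d>0$.
\begin{itemize}
\item[(S1)] $\Gamma$ is generated by $L$ and $g(p,y)=(\pm Ap+c,\,y+d)$, where $A$ is a nontrivial boost of $\Pi$. Here $N$ is the torus bundle with monodromy $\pm A$.
\item[(S2)] $\Gamma$ is generated by $L$, $g_0$ and $g_1$, where $g_j$ is the half-turn about a line $l_j\subset\{y=jd\}$ followed by a translation in $\frac12L$. On $\Pi$, the product of their linear parts is, up to sign, a nontrivial boost of even trace. Here $N$ is not a torus bundle.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of the action on the $y$-axis contains $L$ with finite index. Its linear parts form a finite subgroup of $O(1,1)$ normalized by a nontrivial boost, so they lie in $\{\pm I\}$. Since the action is free, the kernel is $L$. Thus $\Gamma/L$ is a discrete cocompact group of isometries of the line. If it is cyclic, we obtain (S1).

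Otherwise it is generated by the reflections in two points $y=0$ and $y=d$, with lifts $g_0$ and $g_1$. Their linear parts $B_0,B_1$ on $\Pi$ satisfy $B_j^2=I$, and $B_1B_0$ has infinite order. So both are reflections, and $g_j^2\in L$ gives the stated form of $g_j$. If $B_j$ interchanged two basis vectors of $L$, the coset $Lg_j$ would contain an element of order two. So $B_j$ is diagonal in some basis of $L$. Hence $B_1B_0\equiv I \pmod 2$ on $L$, and its trace is even. Finally $H_1(N;\Z)$ is finite, so $N$ does not fiber over the circle.
\end{proof}

Proposition~\ref{pr:nec} and Lemma~\ref{lm:groups} prove the necessity in Theorem~\ref{th:A}.

\section{Surfaces invariant under hyperbolic screw motions}\label{sec:sol}

In this section we span a right-angled pentagon by a surface of mixed type and extend it by half-turns. Fix $0<\phi<h$, and consider the rectangle
\[
 D:=\{w=y+i\eta\,;\,0\le y\le h,\ 0\le\eta\le\pi/2\}.
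\]
Let $\beta$ be the bounded harmonic function which equals $0$ on the interval $(0,\phi)$, equals $\pi/2$ on $(\phi,h)$ and on the top side, and has zero normal derivative on the left and right sides. It is the Poisson integral in a strip of even $2h$-periodic data, and $0<\beta<\pi/2$ inside.

Let $\psi$ be holomorphic with $\Im\psi=\beta$ and with $\Re\psi=0$ on the left side. The integral $\int_0^h\beta\,dy$ is an affine function of $\eta$, and its boundary values show that its slope is $\phi$. By the Cauchy-Riemann equations, $\Re\psi=\phi$ on the right side. We set
\begin{equation}\label{eq:X}
 X:=\Re\int\Phi,\qquad \Phi:=(\cosh\psi,\,-\sinh\psi,\,1)\,dw .
\end{equation}
The form $\Phi$ is null, and the induced metric is $\sin^2\!\beta\,|dw|^2$. So $X$ is a maximal immersion away from $[0,\phi]$. On the boundary we have
\begin{equation}\label{eq:sides}
 dX=\begin{cases}
 \sin\beta\,(0,1,0)\,d\eta&\text{on the left side},\\
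 \sin\beta\,(-\sinh\phi,\cosh\phi,0)\,d\eta&\text{on the right side},\\
 (0,0,1)\,dy&\text{on the top side and on }(\phi,h).
 \end{cases}
\end{equation}

\begin{lemma}\label{lm:solfold}
The interval $[0,\phi]$ is mapped to the arc $0\le\theta\le\pi/2$ of a fold $\gamma$ with $\gamma'(\theta)=\xi(\theta)(1,-\sin\theta,\cos\theta)$, where $\xi$ is a positive, even, $\pi$-periodic analytic function.
\end{lemma}

\begin{proof}
On $[0,\phi)$ the function $\psi$ is real, and $\psi'>0$ by the Hopf lemma. Near $w=\phi$, the function $\psi+\frac12\log(\phi-w)$ extends holomorphically by reflection. So $\psi$ increases from $0$ to $\infty$. Define $\theta$ by $\sin\theta=\tanh\psi$ and $\cos\theta=1/\cosh\psi$. Then $\Phi=\xi(\theta)(1,-\sin\theta,\cos\theta)\,d\theta$ with $\xi\,d\theta=\cosh\psi\,dw$.

Near $w=0$, both $\psi$ and $\theta$ are odd in $w$, so $\xi$ is even. Near $w=\phi$, put $\zeta=\sqrt{\phi-w}$. Then $e^{-\psi}$ and $\pi/2-\theta$ are odd functions of $\zeta$ with simple zeros, and $\cosh\psi\,dw/d\zeta$ is even, holomorphic and nonzero. So $\xi$ is analytic, nonzero and even about $\pi/2$ as well. It extends to $\R$ by reflection.
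\end{proof}

We attach to $X(D)$ the timelike piece
\[
 Y(s,r):=\tfrac12\bigl(\gamma(s+r)+\gamma(s-r)\bigr)\qquad(0\le s,r\le\pi/2),
\]
and call the union $\Omega$. The symmetries of $\xi$ give
\begin{gather*}
 Y_r(0,r)=-\xi(r)\sin r\,(0,1,0),\qquad
 Y_r(\tfrac\pi2,r)=-\xi(\tfrac\pi2+r)\sin r\,(0,0,1),\\
 Y_s(s,\tfrac\pi2)=\xi(s+\tfrac\pi2)\,(1,0,0).
\end{gather*}
Place $O:=Y(0,\pi/2)$ at the origin. These formulas and \eqref{eq:sides} show that $\Omega$ is an immersed disc whose boundary runs once around the pentagon $OPP'Q'Q$, where
\begin{gather*}
 P=(\ell\sinh\phi,0,0),\qquad Q=(0,\ell\cosh\phi,0),\\
 P'=P+(0,0,h),\qquad Q'=Q+(0,0,h),\qquad
 \ell:=\int_0^{\pi/2}\sin\beta(h+i\eta)\,d\eta .
\end{gather*}
The number $\ell\in(0,\pi/2]$ depends continuously on $h$. Hence, for fixed $\phi$,
\begin{equation}\label{eq:large}
 \text{$h/\ell$ takes every sufficiently large value.}
\end{equation}
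Let $\Delta$ be the triangle $OPQ$ in the timelike plane $\Pi=\{y=0\}$. The next proposition is proved in Section~\ref{sec:emb}.

\begin{proposition}\label{pr:pentagon}
$\Omega$ is embedded, and its interior lies in the interior of the prism $\Delta\times[0,h]$.
\end{proposition}

The disc $\Omega$ continues analytically across each edge by the half-turn about that edge. For $X$ this is Schwarz reflection, and for $Y$ it follows from the symmetries of $\xi$. Each vertex corresponds to a corner of $D$ or of the square $[0,\pi/2]^2$ at which the parametrization is an immersion. So four copies of $\Omega$ form an analytic disc around each vertex.

\begin{proof}[Proof of Theorem~\ref{th:B}]
Choose $\phi$ with $\cosh2\phi=m$, and any $h>\phi$. We set
\[
 e:=Q-P,\qquad \Lambda:=2\Z P+2\Z Q .
\]
Let $\mathcal K$ be the group generated by the half-turns about the four edges other than $P'Q'$. It consists of the identity and the half-turns about the three coordinate axes, composed with the translations in $\Lambda$.

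The $\Lambda$-translates of the rhombus with vertices $\pm P,\pm Q$ are the black cells of a checkerboard on $\Pi$. Each cell consists of four triangles. Each triangle is the base of exactly one $\mathcal K$-image of the prism, which lies in $y\ge0$ for two opposite triangles and in $y\le0$ for the other two. So the prisms have disjoint interiors. An interior point of the edge $P'Q'$ lies in one of them, and an interior point of any other edge of $\Omega$ lies in two. The vertices $P',Q'$ lie in two, and $O,P,Q$ lie in four.

By Proposition~\ref{pr:pentagon} it follows that $\Sigma_0:=\mathcal K\Omega$ is an embedded analytic surface in the slab $|y|\le h$, with boundary in the planes $y=\pm h$. Its boundary in $y=h$ is the union of the parallel lines $P'+\lambda+\R e$ with $\lambda\in\Lambda$.

Let $\iota$ be the half-turn about $P'Q'$. Its linear part on $\Pi$ is $Rv=2\langle v,e\rangle e/\ell^2-v$, so
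\begin{equation}\label{eq:R}
 RP=(m-1)e-P,\qquad RQ=(m+1)e-Q .
\end{equation}
Since $m$ is an integer, $R\Lambda=\Lambda$. Hence $\iota\Sigma_0$ is $\Lambda$-invariant and has the same boundary lines in $y=h$ as $\Sigma_0$. The half-turn about $P'+\lambda+\R e$ is $\iota$ followed by the translation by $\lambda-R\lambda\in\Lambda$. Thus $\iota\Sigma_0$ is the analytic continuation of $\Sigma_0$ across all of these lines at once.

Let $\sigma$ be the half-turn about the $x$-axis followed by $\iota$. It increases $y$ by $2h$. Its linear part on $\Pi$ is the boost taking $Q+P$ to $Q-P$, which has trace $2m$ and preserves $\Lambda$. Since $\sigma\Sigma_0=\iota\Sigma_0$, the union
\[
 \Sigma_{m,h}:=\bigcup_{j\in\Z}\sigma^j\Sigma_0
\]
is a properly embedded zero mean curvature surface of mixed type.

The group generated by $\Lambda$ and $\sigma$ is of type (S1). The quotient of $\Sigma_{m,h}$ is tiled by four pentagons, with four corners at each vertex. Its Euler characteristic is $4-10+5=-1$, so it is the connected sum of three projective planes. Finally, the folds $\sigma^j\gamma$ have infinitely many different vectors \eqref{eq:b}. A triply periodic surface would have only finitely many.
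\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A} in type {\rm(S)}]
We use the notation of Lemma~\ref{lm:groups}. Let $A$ be a nontrivial boost of $\Pi$ which preserves $L$ and has even trace $2m$. Let $e$ be a spacelike vector in the rational span of $L$. The vectors $P=\frac12(A^{-1}e-e)$ and $Q=\frac12(A^{-1}e+e)$ are orthogonal, of lengths $|e|\sinh\phi$ and $|e|\cosh\phi$, where $\cosh2\phi=m$. They are rational with respect to $L$. After dividing $e$ by a suitable integer, which can be taken arbitrarily large, we have $\frac12L\subset\Lambda$. By \eqref{eq:large}, there is then a surface $\Sigma$ similar to some $\Sigma_{m,h}$, with these vertices $P,Q$ and with any height of the prism fixed in advance.

In case (S1) with even trace, we use the given boost $A$ and the height $d/2$. The symmetry $\sigma$ and its composite with the half-turn about the $y$-axis have the forms $(p,y)\mapsto(\pm Ap+c',y+d)$, with both signs. Since $1$ is not an eigenvalue of $\pm A$, one of them is conjugate to $g$ by a translation along $\Pi$. So a translate of $\Sigma$ is $\Gamma$-invariant.

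In case (S2), let $R_j=\pm B_j$ be the reflection of $\Pi$ with spacelike axis. We take $A=R_1R_0$, the vector $e$ on the axis of $R_1$, and the height $d$. Then $Q$ lies on the axis of $R_0$. The surface is symmetric about the lines $OP$ and $OQ$ in $y=0$, which have the two eigendirections of $B_0$. It is also symmetric about $P'Q'$ and $PP'$, and hence about the line through $P'$ orthogonal to both. This gives lines in $y=d$ with the two eigendirections of $B_1$. Since $l_0$ and $l_1$ are not parallel, a translation along $\Pi$ moves two of these four lines to $l_0$ and $l_1$. As $\frac12L\subset\Lambda$, the translated surface is $\Gamma$-invariant.

The closed embedded surface $\Sigma/\Gamma$ has Euler characteristic $-[\Lambda:L]$ in case (S1) and $-[\Lambda:L]/2$ in case (S2). The index can be made arbitrarily large.
\end{proof}

\section{Triply periodic surfaces with prescribed symmetry}\label{sec:finite}

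It remains to treat type (E). Here $\Gamma$ is one of the ten Bieberbach groups \cite[\S3.5]{W}. Either $H$ is generated by a rotation of order $3$, $4$ or $6$ about a timelike axis, or $H$ has order at most four and is diagonal in an orthonormal frame. In both cases we use the following criterion, which is proved in Section~\ref{sec:emb}.

\begin{proposition}\label{pr:torus}
Let $M$ be a compact Riemann surface of genus one with $k\ge1$ boundary circles, and let $\Phi$ be a $\C^3$-valued holomorphic $1$-form on $M$. Assume the following.
\begin{enumerate}
\item $X=\Re\int\Phi$ is locally a conformal maximal immersion of the interior.
\item Each boundary circle is $\R/2\pi\Z$ in a holomorphic coordinate $\theta$ in which $\Phi=\xi(\theta)n(\theta)\,d\theta$, with $\xi$ real and nonzero on the circle.
\item The periods of $\Phi$ along the boundary circles are all $\pm2b$ for one vector $b$.
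\end{enumerate}
Then $b$ and the periods of $X$ generate a lattice $V$, and $X$ extends to a $V$-invariant properly embedded zero mean curvature surface $\Sigma$ of mixed type with $\chi(\Sigma/V)=-k$. If $b$ is vertical, then $\pi_0X$ embeds $M$ in $\R^2/\pi_0V$ as the complement of $k$ convex discs with disjoint closures. Over each point outside the discs, $\Sigma$ consists of a single orbit of $\Z b$.
\end{proposition}

\subsection{Screw motions of order three, four and six}
Let $q\in\{4,6\}$ and
\[
 (\alpha_1,\alpha_2,\alpha_3):=(\pi/q,\ \pi/2,\ \pi/2-\pi/q).
\]
For $\lambda>|\mu|$, slit the half-strip $\{0<\Re\theta<\pi,\ \Im\theta>0\}$ upward from $\alpha_1$ and from $\alpha_1+\alpha_2$, with slit lengths $\lambda+\mu$ and $\lambda-\mu$. Let $\theta(\zeta)$ map the upper half-plane conformally onto this domain, taking $\infty$ to $i\infty$ and $\mp1$ to the tips of the slits. The three pieces of the base correspond to intervals $I_j=[e_{2j-1},e_{2j}]$ with $e_1<\dots<e_6$. We set
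\[
 \Phi:=n(\theta)\,\omega,\qquad
 \omega:=\frac{d\zeta}{\sqrt{-\prod_{j=1}^6(\zeta-e_j)}},\qquad
 h_j:=\int_{I_j}|\omega| .
\]
The metric induced by $\Re\int\Phi$ is $\sinh^2(\Im\theta)|\omega|^2$. It is regular at $\zeta=\infty$, where $e^{-i\theta}$ has a simple pole and $\omega$ has a simple zero. By the Schwarz-Christoffel formula, $\xi=\omega/d\theta$ is a real multiple of $1/(\zeta^2-1)$. So $\xi$ is real and nonzero on $I_j$, and as a function of $\theta$ it is even about both ends of $I_j$.

On the three remaining boundary arcs, $\omega$ is imaginary and $\Re\theta$ is constant modulo $\pi$. These arcs are mapped to horizontal segments, parallel to the sides of a triangle with angles $\alpha_1,\alpha_2,\alpha_3$. The linear parts of the half-turns about them generate a dihedral group of order $2q$, which acts horizontally as the point group of the reflection group of that triangle.

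Schwarz reflection therefore continues $\Phi$ to a surface $M$ made of $2q$ copies of the half-plane. They are glued like the $2q$ triangles which tile the quotient of the plane by the translations of the reflection group. So $M$ is a torus with one hole for each vertex of the tiling. A boundary circle consists of $2\pi/\alpha_j$ copies of $I_j$. On it $\xi$ has period $2\alpha_j$, so the period of $\Phi$ is vertical, of length $2\pi h_j/\alpha_j$.

Cauchy's theorem gives $h_2=h_1+h_3$, and we also have $\alpha_2=\alpha_1+\alpha_3$. Hence Proposition~\ref{pr:torus} applies as soon as
\begin{equation}\label{eq:period}
 h_3/h_1=\alpha_3/\alpha_1 .
\end{equation}

\begin{lemma}\label{lm:hex}
On the set of solutions $(\lambda,\mu)$ of \eqref{eq:period}, the ratio $\operatorname{area}(\R^2/\pi_0V)/|b|^2$ takes every sufficiently large value.
\end{lemma}

\begin{proof}
Let $\lambda\to\infty$ while $\mu$ converges. The images of $e^{i(\theta-i\lambda)}$ are half-discs with two radial slits. They converge to a half-plane with two radial slits, and their complements are uniformly locally connected in the sphere. So the maps converge uniformly up to the boundary in the spherical metric \cite[Corollary 2.4]{P}. Hence the intervals $I_j$ shrink to points $p_1<p_2<p_3$, and
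\[
 \theta-i\lambda\to\frac i\pi\sum_j\alpha_j\log(\zeta-p_j)+\text{const},\qquad
 h_j\to\frac{\pi}{\prod_{k\neq j}|p_j-p_k|}.
\]
In particular $h_3/h_1\to(p_2-p_1)/(p_3-p_2)$. For any three points $p_j$, the sum of logarithms maps the half-plane conformally onto a strip with two such slits. So every positive number is the limit of $h_3/h_1$ for some $\mu$.

Choose $\mu_-$, $\mu_+$ and $\lambda_0$ so that $h_3/h_1-\alpha_3/\alpha_1$ has the sign $\pm$ at $(\lambda,\mu_\pm)$ for all $\lambda\ge\lambda_0$. For every $\lambda_1>\lambda_0$, the solutions with $\mu$ between $\mu_-$ and $\mu_+$ then contain a continuum joining $\lambda=\lambda_0$ to $\lambda=\lambda_1$. The ratio in the statement is continuous on these solutions and bounded on $\lambda=\lambda_0$. It tends to infinity with $\lambda$, because $h_1$ stays bounded while the area element of $\pi_0X$ is $\frac12\sinh(2\Im\theta)|\omega|^2$.
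\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A} when $H$ is cyclic of order $r=3,4,6$]
The group $\Gamma$ is generated by a horizontal lattice $L$ and a screw motion $g$ of angle $2\pi/r$ about a vertical axis, with translation length $d>0$. The lattice is square if $r=4$ and hexagonal otherwise. Take $q=4$ or $q=6$ accordingly.

On a circle made from $I_1$, the function $\xi$ has period $2\pi/q$. So $\Sigma$ is invariant under a vertical screw motion $\sigma$ of angle $2\pi/q$ and translation length $2|b|/q$. Passing to a mirror image, we may assume that it has the same handedness as $g$. Its linear part $R$ preserves $V$. The subgroup $(I-R)V$ is a horizontal lattice of the same shape as $L$, and its covolume is a fixed multiple of that of $\pi_0V$.

Let $j$ be a large integer. By Lemma~\ref{lm:hex}, we can choose $\Sigma$ and apply a similarity so that $(I-R)V=L$, the axes of $\sigma$ and $g$ agree, and $2|b|(j+1/r)=d$. Then $g$ is $\sigma^{q/r}$ followed by the translation by $\pm2jb$, so $\Sigma$ is $\Gamma$-invariant. As $j\to\infty$ the covolume of $V$ tends to zero, so $\chi(\Sigma/\Gamma)\to-\infty$.
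\end{proof}

\subsection{Diagonal holonomy}
Let $p=\sum_{|j|\le4}p_jz^j$ be positive on the circle $z=e^{i\theta}$, and suppose that the four zeros of $z^4p$ in the unit disc are distinct. Such $p$ form an open subset of $\R^9$. We set
\[
 M_p:=\{(z,w)\,;\,w^2=z^4p,\ |z|\le1\},\qquad
 \Phi:=\bigl(2z,\,1+z^2,\,i(1-z^2)\bigr)\frac{dz}{2iw}.
\]
Then $M_p$ is a torus with two boundary circles, on which $\Phi=\pm n(\theta)\,d\theta/\sqrt p$. Proposition~\ref{pr:torus} gives an embedded surface $\Sigma_p$ and a lattice $V_p$. This lattice has a basis $b,v_1,v_2$, where $v_1,v_2$ are the periods along two basic cycles of the torus.

\begin{remark}
Up to similarity, $p=a^4+a^{-4}+2\cos4\theta$ gives the surfaces of \cite{FRUYY}, and $p=a^3+a^{-3}+2\cos3\theta$ gives those of \cite{F}. In particular the latter are embedded, which was left open in \cite{F}.
\end{remark}

\begin{lemma}\label{lm:open}
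For small $\epsilon>0$, the map $p\mapsto(b,v_1,v_2)$ is a local diffeomorphism at $p_*:=1+2\epsilon^4\cos4\theta$.
\end{lemma}

\begin{proof}
Put $p_{-j}=\epsilon^jc_j$ for $0\le j\le4$, with $c_0$ real, and put $z=\epsilon\zeta$ and $w=\epsilon^2W$. Then $p_*$ corresponds to $c=(1,0,0,0,1)$, and
\[
 W^2=c_0\zeta^4+c_1\zeta^3+c_2\zeta^2+c_3\zeta+c_4+O(\epsilon^2).
\]
We take the basic cycles over fixed curves in the $\zeta$-plane. The following rescaled components of the periods extend analytically to $\epsilon=0$, with the limits shown:
\begin{gather*}
 t(b)\to\pi c_0^{-1/2},\qquad
 \epsilon^{-1}(x+iy)(b)\to-\tfrac\pi2c_0^{-3/2}c_1,\\
 2i\epsilon\,(x-iy)(v_k)\to\oint\frac{d\zeta}{W},\qquad
 t(v_k)\to\Im\oint\frac{\zeta\,d\zeta}{W}.
\end{gather*}
It suffices to show that the limit map has injective differential at $c=(1,0,0,0,1)$. Let $\dot c$ be in its kernel. The first line gives $\dot c_0=\dot c_1=0$.

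For $0\le j\le3$, the form $\zeta^jd\zeta/W^3$ has no residues on the elliptic curve $W^2=\zeta^4+1$. Let $a_j$ be its cohomology class. The second line says that
\[
 \dot c_2a_2+\dot c_3a_1+\dot c_4a_0=0,\qquad
 \dot c_2a_3+\dot c_3a_2+\dot c_4a_1\ \text{ is real}.
\]
The automorphism $(\zeta,W)\mapsto(i\zeta,W)$ multiplies $a_j$ by $i^{j+1}$, and its eigenvalues on cohomology are $\pm i$. So $a_1=a_3=0$. The classes $a_0$ and $a_2$ are nonzero, since they have positive integrals over the real axis, which lifts to a closed cycle. They are therefore independent, and $\dot c_2=\dot c_4=0$. A nonzero real class cannot have the eigenvalue $-i$, so $\dot c_3=0$.
\end{proof}

Fix such an $\epsilon$. Let $\G$ be the group of the affine maps
\begin{equation}\label{eq:G}
 (t,x,y)\mapsto(s_0t+n_0,\ s_1x+n_1,\ s_2y+n_2),\qquad (-1)^{n_1+n_2}=s_0s_1s_2,
\end{equation}
where $s_j=\pm1$ and $n_j\in\Z$. For a diagonal group $H$, let $\G_H$ consist of the elements of $\G$ with linear part in $H$.

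\begin{lemma}\label{lm:sym}
After a translation, and a rotation by $\pi/4$ if necessary, $\Sigma_{p_*}$ is invariant under $T_0\G T_0^{-1}$ for a diagonal matrix $T_0$. The translation subgroup of this group is $V_{p_*}$.
\end{lemma}

\begin{proof}
The function $\xi=p_*^{-1/2}$ is even about each multiple of $\pi/4$. So $b$ is vertical, and the surface contains a horizontal line of symmetry through each of the corresponding points of a fold. The half-turns about two consecutive lines compose to a screw motion of angle $\pi/2$ and translation $b/2$, whose axis meets these lines. It is induced by $(z,w)\mapsto(iz,-w)$, which preserves both boundary circles.

Hence $\pi_0V$ is a square lattice, and the two discs are centered at the two fixed points of the rotation of $\R^2/\pi_0V$. The lines have the four mirror directions of this lattice. After rotating, translating and rescaling the axes, we may assume the following: $b=(1,0,0)$, the discs are centered at the integer points, $\pi_0V$ consists of the integer points with even sum, the screw axis is the $t$-axis, and the surface contains the $x$-axis.

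The surface contains horizontal lines over $x=\pm y$. By the last assertion of Proposition~\ref{pr:torus}, it follows that $(0,1,\pm1)\in V$. So $V$ is the translation subgroup of $\G$. The square of the screw motion, followed by the translation by $-b$, is the half-turn about the $t$-axis.

Finally, $w\mapsto-w$ induces a point reflection $v\mapsto c-v$ which exchanges the two discs. Modulo $V$ we have $c=(c',1,0)$. The image of the $x$-axis lies over the $x$-axis at height $c'$, so $c'\in\Z$, again by Proposition~\ref{pr:torus}. This point reflection, the half-turns about the $t$- and $x$-axes, and $V$ generate $\G$.
\end{proof}

We keep the name $p_*$ after the rotation. Lemma~\ref{lm:open} remains valid for it.

\begin{lemma}\label{lm:deform}
If $T$ commutes with $H$ and is sufficiently close to $T_0$, then a translate of some $\Sigma_p$ is invariant under $T\G_HT^{-1}$.
\end{lemma}

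\begin{proof}
By Lemma~\ref{lm:open} there is a unique $p$ near $p_*$ with $V_p=TT_0^{-1}V_{p_*}$. For $A\in H$, the surface $A\Sigma_p$ is a translate of $\Sigma_{p'}$, where $p'$ is obtained from $p$ by one of the substitutions $\theta\mapsto\pm\theta$, $\pi\pm\theta$. These fix $p_*$, and $V_{p'}=AV_p=V_p$. So $p'=p$.

Thus the action of $H$ on $M_{p_*}$ continues to an action on $M_p$, which induces symmetries of $\Sigma_p$. Their translation parts form a cocycle $H\to\R^3/V_p$ depending continuously on $T$. Its class lies in the finite group $H^1(H;\R^3/V_p)$, so it is the same as for $T=T_0$. Cohomologous cocycles differ by a change of origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A} when $H$ is diagonal]
We first find an affine change of coordinates, with linear part commuting with $H$, after which $\Gamma\subset\G$. Let $J:=\diag(-1,1,1)$.

Suppose that $J\notin H$. Then $(s_1,s_2)$ is injective on $H$, so $s_0s_1s_2=s_1^{\delta_1}s_2^{\delta_2}$ on $H$ for some $\delta_j\in\{0,1\}$. The joint eigenspaces of $H$ are rational for the translation lattice. So we can choose coordinates in which all translation parts have even integer entries. Moving the origin by $(0,\delta_1/2,\delta_2/2)$ gives \eqref{eq:G}.

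Suppose that $H=\{I,J\}$. The horizontal translation parts of the elements of $\Gamma$ form a lattice. Those of the translations form a sublattice, which has index two because $\Gamma$ contains no reflection. Choose coordinates in which these are $\Z^2$ and its points of even sum, and in which all vertical translation parts are integers. Then \eqref{eq:G} holds.

In the remaining case, since $-I\notin H$, the group $H$ is generated by $J$ and a reflection $J'$ which reverses $x$ or $y$. By \cite[\S3.5]{W}, we may take the translation lattice to be $2\Z^3$ and all translation parts to be integral. For an element with linear part $J$, the numbers $n_1,n_2$ are not both even, since $\Gamma$ contains no reflection. If both are odd, we double the coordinate $x$. Now $n_1+n_2$ is odd for these elements. If necessary, we move the origin by $1/2$ along the axis reversed by $J'$, to make $n_1+n_2$ odd for the elements with linear part $J'$ too. Then \eqref{eq:G} holds on generators of $\Gamma$.

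In all cases $\Gamma\subset\Psi\G_H\Psi^{-1}$ for an affine map $\Psi$ whose linear part $T_1$ commutes with $H$. If $K$ is an integer matrix which commutes with $H$ and satisfies $K\equiv I\pmod2$, then $K\G_HK^{-1}\subset\G_H$. So we may replace $\Psi$ by $\Psi K^{-1}$.

The matrices commuting with $H$ are defined by the vanishing of certain off-diagonal entries. Hence for large $\nu$ there is such a matrix $K=\nu T_0^{-1}T_1+O(1)$. Then $T:=\nu T_1K^{-1}$ tends to $T_0$ as $\nu\to\infty$. By Lemma~\ref{lm:deform}, a translate $\Sigma$ of some $\nu^{-1}\Sigma_p$ is $\Gamma$-invariant. The covolume of its lattice tends to zero, so $\chi(\Sigma/\Gamma)\to-\infty$. This was the last case of Theorem~\ref{th:A}.
\end{proof}

\section{Proofs of the two embeddedness statements}\label{sec:emb}

\begin{proof}[Proof of Proposition~\ref{pr:pentagon}]
A spacelike or lightlike plane does not contain the vertical direction. The tangent plane at $Y(s,r)$ contains it only when $r=\pi/2$. So $\pi_0$ is a local diffeomorphism on the connected interior of $\Omega$. It maps the boundary once around the rectangle $[0,\ell\cosh\phi]\times[0,h]$, collapsing the edge $OP$. Counting preimages by the winding number, and using that the map is open, we see that it maps the interior bijectively onto the open rectangle. Hence $\Omega$ is embedded.

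By Lemma~\ref{lm:saddle} and the maximum principle for harmonic functions, no nonconstant linear function has a local maximum at an interior point of $\Omega$. The pentagon lies in the prism. Applying this to the five linear functions defining the prism proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:torus}]
The vector $b$ is timelike, and we take it to be vertical. For each boundary fold $\gamma$, the plane curve $\pi_0\gamma$ is closed and has velocity $\xi(\theta)(\cos\theta,\sin\theta)$. So it bounds a strictly convex disc. By the expansion in Fact~\ref{fc:fold}(1), the adjacent spacelike part projects to the outside of this disc. On the interior of $M$, the map $\pi_0X$ is a local diffeomorphism.

Glue the $k$ discs to $M$ along these curves. We obtain a closed torus on which $\pi_0X$ extends to local homeomorphisms into $\R^2$, any two of which differ by a translation. This is a flat structure, and it is complete by compactness. Its developing map is therefore a homeomorphism of the universal cover onto $\R^2$. It follows that $\pi_0V$ is a lattice and that the torus is identified with $\R^2/\pi_0V$. It also follows that $V$ is a lattice whose vertical vectors form $\Z b$. So $X(M)+V$ is embedded and consists of one orbit of $\Z b$ over each point outside the open discs.

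Over the boundary of a disc lies $\gamma+\Z b=\gamma\cup(\gamma+b)$. We insert the strip \eqref{eq:f} with $0<u-v<2\pi$. By \eqref{eq:glide} it is invariant under $b$, so it continues the surface analytically across both $\gamma$ and $\gamma+b$. As in \cite{FRUYY}, its points project to midpoints of chords, and so it lies over the open disc.

It remains to see that the strip is embedded. Suppose that $f(u,v)=f(u',v')$ at two distinct points, say with $u>u'$. Comparing $t$-components gives $v<v'<u'<u<v+2\pi$, and
\[
 \int_{u'}^{u}\xi n\,d\theta=\int_{v}^{v'}\xi n\,d\theta .
\]
The two arcs of the circle are disjoint, so a plane through the origin separates the corresponding vectors $n(\theta)$. Since $\xi$ has constant sign, this is a contradiction.

Thus the union $\Sigma$ of $X(M)+V$ and the strips is properly embedded. It is connected because $b$ and the periods generate $V$. Its quotient by $V$ is $M$ with a M\"obius band attached to each boundary circle, so $\chi(\Sigma/V)=-k$.
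\end{proof}

\begin{thebibliography}{FRUYY}
\bibitem[AM]{AM} L.~Auslander and L.~Markus, \emph{Flat Lorentz 3-manifolds}, Mem. Amer. Math. Soc. \textbf{30} (1959).
\bibitem[FL]{FL} I.~Fern\'andez and F.~J.~L\'opez, \emph{Periodic maximal surfaces in the Lorentz-Minkowski space $\mathbb L^3$}, Math. Z. \textbf{256} (2007), 573--601.
\bibitem[FG]{FG} D.~Fried and W.~M.~Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. \textbf{47} (1983), 1--49.
\bibitem[F]{F} S.~Fujimori, \emph{Triply periodic zero mean curvature surfaces in Lorentz-Minkowski 3-space}, arXiv:1703.06600.
\bibitem[FK+]{CR} S.~Fujimori, Y.~W.~Kim, S.-E.~Koh, W.~Rossman, H.~Shin, M.~Umehara, K.~Yamada and S.-D.~Yang, \emph{Zero mean curvature surfaces in Lorentz-Minkowski 3-space and 2-dimensional fluid mechanics}, Math. J. Okayama Univ. \textbf{57} (2015), 173--200.
\bibitem[FRUYY]{FRUYY} S.~Fujimori, W.~Rossman, M.~Umehara, K.~Yamada and S.-D.~Yang, \emph{Embedded triply periodic zero mean curvature surfaces of mixed type in Lorentz-Minkowski 3-space}, Michigan Math. J. \textbf{63} (2014), 189--207.
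\bibitem[G]{G} C.~H.~Gu, \emph{The extremal surfaces in the 3-dimensional Minkowski space}, Acta Math. Sinica (N.S.) \textbf{1} (1985), 173--180.
\bibitem[KL]{KL} R.~D.~Kamien and T.~C.~Lubensky, \emph{Minimal surfaces, screw dislocations, and twist grain boundaries}, Phys. Rev. Lett. \textbf{82} (1999), 2892--2895.
\bibitem[Kl]{Kl} V.~A.~Klyachin, \emph{Zero mean curvature surfaces of mixed type in Minkowski space}, Izv. Math. \textbf{67} (2003), 209--224.
\bibitem[K]{K} O.~Kobayashi, \emph{Maximal surfaces in the 3-dimensional Minkowski space $L^3$}, Tokyo J. Math. \textbf{6} (1983), 297--309.
\bibitem[M]{M} W.~H.~Meeks III, \emph{The theory of triply periodic minimal surfaces}, Indiana Univ. Math. J. \textbf{39} (1990), 877--936.
\bibitem[P]{P} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem[R]{R} J.~G.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, 2nd ed., Springer, 2006.
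\bibitem[UY]{UY} M.~Umehara and K.~Yamada, \emph{Hypersurfaces with light-like points in a Lorentzian manifold}, J. Geom. Anal. \textbf{29} (2019), 3405--3437.
\bibitem[W]{W} J.~A.~Wolf, \emph{Spaces of Constant Curvature}, 6th ed., AMS Chelsea, 2011.
\end{thebibliography}
\end{document}
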